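\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}_\mu}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\law}{law}

\title{Domain Sparsification in Optimally Few Rounds\\ via Fisher Information Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a strongly Rayleigh distribution on $\binom{[n]}{k}$, such as a spanning tree distribution or a determinantal point process, and suppose that we know overestimates of its marginals with sum $K$. Anari, Liu and Vuong reduced sampling from $\mu$ to $O(\log^3 n)$ sampling problems on domains of size $O(K)$. We show that $O(\log(K/\epsilon))$ such problems suffice for total variation error $\epsilon$, from any starting set and with no dependence on $n$. For $K=O(k)$ we prove a matching lower bound against all reductions. As a corollary, the up-down walk with $O(K)$ added elements has a constant spectral gap.

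We also treat all distributions with a log-concave generating polynomial, including uniform distributions on matroid bases, for which the best known domain size was quadratic in $k$. Given one initial sample, each further nearly independent sample costs $O(\log(n/\epsilon))$ problems on domains of size $O(K\log(n/\epsilon))$. The extra logarithm is necessary for our walk: on some log-concave distributions it needs polynomially many rounds when it adds at most $\frac14K\log k$ elements.
\end{abstract}

\section{Introduction}

Many distributions of algorithmic interest live on the $k$-subsets of a ground set $[n]$ with $k\ll n$. \emph{Domain sparsification} samples from such a distribution $\mu$ by repeatedly sampling from reweighted restrictions of $\mu$ to small random domains \cite{DCV19,AD20,ADVY22}. Its input is a vector of \emph{marginal overestimates}
\[
\P_{S\sim\mu}[i\in S]\le q_i\le 1,\qquad K:=\sum_i q_i .
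\]
This vector is computed once and reused for every sample. One always has $k\le K\le n$, and typically $K=O(k)$. We discard the elements with $q_i=0$.

Anari, Liu and Vuong \cite{ALV22} proved that for strongly Rayleigh distributions, $O(\log^3 n)$ rounds on domains of size $O(K)$ give error $n^{-O(1)}$. The domain size cannot be improved. This leaves two questions.
\begin{quote}
How many rounds are needed? How far beyond strongly Rayleigh distributions does the result extend?
\end{quote}

\begin{theorem}[Informal, see Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}]
For strongly Rayleigh distributions with $K=O(k)$, the number of rounds on domains of size $O(k)$ needed for error $\epsilon$ is $\Theta(\log(k/\epsilon))$.
\end{theorem}

The authors of \cite{ALV22} compare their theorem to the Kannan--Lov\'asz--Simonovits conjecture, which asserts a dimension-free spectral gap under isotropy and has now been proved \cite{BKL26}. Corollary~\ref{cor:gap} below is the dimension-free statement on the discrete side. Its proof does not use the methods of \cite{BKL26}.

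\paragraph{Spanning trees and determinantal point processes.}
Both families are strongly Rayleigh and closed under reweighted restriction, and \cite{ALV22} computes overestimates with $K=O(k)$ for both. Our theorem reduces the number of baseline sampler calls per sample from $O(\log^3n)$ to $O(\log(k/\epsilon))$. To our knowledge the bounds of \cite{ALV22} had not been improved; they are the ones used in recent quantum and distributed samplers \cite{AGJL25,AH26,HTT26}. For projection determinantal processes, $O(k\log k)$ proposals were known to suffice by a rejection sampler that computes conditional marginals with linear algebra \cite{BTA23}.

\paragraph{Matroids and log-concave polynomials.}
Matroids need not be negatively correlated, so the analysis of \cite{ALV22} does not cover them. The best domain size known for log-concave generating polynomials was $O(k^2)$ \cite{AD20}; see \cite{ADVY22} for weaker requirements on the estimates. We reduce it to $O(K\log(n/\epsilon))$ for every sample after the first.

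\subsection{Sampling algorithm}

A \emph{draw} is an independent random element of $[n]$ with law $q/K$. We write multisets additively. For a multiset $N$, let $\mu_N$ be the distribution that selects a set $S$ of $k$ copies in $N$ with probability proportional to $\mu(S)/\prod_{x\in S}q_x$. This weight is zero if $S$ contains two copies of one element.

\begin{quote}
\textbf{Algorithm 1} (parameters $0\le d_0<d_1$, starting set $S_0$ in the support of $\mu$).\\
Let $N$ be $S_0$ together with $d_0$ draws. For $s=1,2,\dots$:
\begin{enumerate}
\item Add $d_1-d_0$ draws to $N$.
\item Sample $S_s\sim\mu_N$.
\item Replace $N$ by $S_s$ together with $d_0$ of the other $d_1$ copies, chosen uniformly at random.
\end{enumerate}
\end{quote}

For $d_0=0$ this is the walk of \cite{AD20}, and the walk of \cite{ALV22} is its version on a subdivided ground set. The only change here is that some rejected elements are retained for the next round.

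\subsection{Our results}

Let $\cT(t,k)$ denote an oracle that samples from $\mu$ reweighted by an external field supported on at most $t$ elements. The reduction of \cite{ALV22} uses oracles of this kind, because restricting a subdivided distribution amounts to applying such a field. A round of Algorithm~1 makes one call to $\cT(k+d_1,k)$, with the field $N_i/q_i$.

\begin{theorem}[Sampling using marginal overestimates]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $\mu$ be strongly Rayleigh, let $d_0=\lceil CK\rceil$ and let $d_1\ge Cd_0$. For every starting set $S_0$ and every $s\ge0$,
\[
\dTV(\law(S_{s+1}),\mu)\le C d_1\,(d_0/d_1)^{s/8}.
\]
In particular, $O(\log(K/\epsilon))$ calls to $\cT(O(K),k)$ give error $\epsilon$. More generally, if $t/K$ is at least a large constant, then $O\bigl(1+\frac{\log(K/\epsilon)}{\log(t/K)}\bigr)$ calls to $\cT(t,k)$ suffice.
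\end{theorem}

\begin{proposition}[Optimality]\label{prop:lower}
Let $k\ge2$, $\epsilon\le1/6$ and $n\ge Ck^2/\epsilon$, for a large constant $C$. Consider an algorithm that receives $S_0$ and overestimates with $K=2k$, and accesses $\mu$ only through $s$ calls to $\cT(t,k)$. If it has error at most $\epsilon$ for every strongly Rayleigh $\mu$, then $st\ge k\log_4(k/(24\epsilon))$.
\end{proposition}

\begin{corollary}[Spectral gaps]\label{cor:gap}
Let $\mu$ be strongly Rayleigh and $d_0=0$. The walk has spectral gap at least $1/2$ when $d_1/K$ is at least a large constant. It has spectral gap $\Omega(1/K)$ when $d_1=1$.
\end{corollary}

The corresponding contraction bounds in \cite{ALV22} are smaller by a factor of $\log^2n$.

\begin{theorem}[Log-concave distributions]\label{thm:lc}
There is an absolute constant $C$ such that the following holds. Let $\mu$ have a log-concave generating polynomial and let $\epsilon\le1/2$. Take $d_0=\lceil CK\log(n/\epsilon)\rceil$, $d_1=512d_0$ and $s\ge C\log(n/\epsilon)$. If $S_0\sim\mu$, then $(S_0,S_s)$ is within total variation distance $\epsilon$ of $\mu\otimes\mu$.
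\end{theorem}

Thus one sample, obtained during preprocessing, is enough. Restarting from each output gives $r$ further samples that are jointly within $r\epsilon$ of independent ones.

It is natural to expect that Theorem~\ref{thm:main} holds as stated for all log-concave polynomials. This is false.

\begin{proposition}[The logarithm is necessary]\label{prop:counter}
For every even $k$ there is a distribution $\mu$ with a log-concave generating polynomial, and overestimates with $K=3k/2$, such that the following holds as $k\to\infty$. If $0\le d_0<d_1\le\frac14K\log k$, $s=o(k^{1/8})$ and $S_0\sim\mu$, then $(S_0,S_s)$ is at total variation distance $1-o(1)$ from $\mu\otimes\mu$.
\end{proposition}

So for $K=O(k)$, $n\le\operatorname{poly}(k)$ and $\epsilon\ge1/\operatorname{poly}(k)$, the domain size at which these walks become fast is $\Theta(k)$ for strongly Rayleigh distributions and $\Theta(k\log k)$ for log-concave ones. We do not know whether Theorem~\ref{thm:lc} holds from an arbitrary starting set, or whether the mixing bound of Theorem~\ref{thm:main} holds with $d_0=0$.

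\subsection{Techniques and comparison to prior work}

\paragraph{Fisher information in place of entropy.}
The proof in \cite{ALV22} shows that adding random elements contracts relative entropy. This contraction cannot be by a constant factor. For $k=1$ and uniform $\mu$, adding $t$ draws to a point mass only lowers the relative entropy from $\log n$ to about $\log(n/t)$. We track a Fisher information of Hellinger type, which is always at most $2$. Its change under one draw satisfies an exact Bochner-type identity, in the tradition of \cite{BCDP06,CDP09}; see \cite{LL26} for recent uses of that method. The identity consists of a nonnegative second-order term and a curvature term. The curvature is positive at copies whose marginal under $\mu_N$ is small.

\paragraph{Large marginals without a union bound.}
In \cite{ALV22} all marginals are small with high probability once the domain has size $K\log n$. On a domain of size $O(K)$ a constant fraction of them can be large, and the Fisher information might concentrate on exactly those copies. We show that this forces the second-order term to be large. The argument marks copies at random according to their Fisher information, and compares how fast new draws lower the marginals near the marks with how fast deletions raise them. It is inspired by Lyapunov function proofs of Poincar\'e inequalities \cite{BBCG08}.

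\paragraph{Concentration without negative correlation.}
For log-concave polynomials we adapt the martingale argument of \cite{ALV22}. Their use of negative correlation is replaced by a Cauchy--Schwarz inequality for the Hessian of the logarithm of the generating polynomial.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:contraction} proves the decay of Fisher information, assuming a bound on large marginals that is proved in Section~\ref{sec:large}. Section~\ref{sec:conc} proves concentration for log-concave polynomials. Sections~\ref{sec:proofs} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:defer} contains one deferred proof.

\section{Preliminaries}\label{sec:prelim}

We identify a multiset with its vector of multiplicities. A sum over $x\in N$ runs over the copies in $N$, and an unrestricted sum over $x$ runs over $[n]$. For a nonnegative vector $\zeta$ we write $|\zeta|=\sum_x\zeta_x$. Logarithms are natural.

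\subsection{Generating polynomials and marginals}

The generating polynomial of $\mu$ is $g(z)=\sum_S\mu(S)\prod_{i\in S}z_i$. Put $G(z)=g(z_1/q_1,\dots,z_n/q_n)$. For $z\ge0$ with $G(z)>0$, define
\[
R_x(z)=\partial_x\log G(z),\qquad M_{xy}(z)=-\partial_x\partial_y\log G(z).
\]
Each $R_x$ is homogeneous of degree $-1$, and the overestimate condition says that $R_x(q)\le1$. Since $G$ is homogeneous and multiaffine,
\begin{equation}\label{eq:euler}
\sum_xz_xR_x=k,\qquad \sum_xz_xM_{xy}=R_y,\qquad M_{yy}=R_y^2,\qquad G(z\pm x)=G(z)(1\pm R_x(z)).
\end{equation}
Under $\mu_N$, a copy $x$ has marginal $R_x(N)$, and the indicators of distinct copies $x,y$ have covariance $-M_{xy}(N)$. So the covariance matrix, indexed by copies, is
\begin{equation}\label{eq:cov}
\Cov=\diag(R)-M .
\end{equation}

If $g$ is log-concave on $\R^n_{>0}$, then $M\succeq0$. In that case the down-up walk has spectral gap at least $1/k$ \cite{ALOV19}, which means that for all $f$,
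\begin{equation}\label{eq:downup}
\Var_\mu(f)\le\E_{S\sim\mu}\sum_{x\in S}\Var_\mu(f\mid\text{the sample contains }S-x).
\end{equation}

\subsection{Strongly Rayleigh distributions}

The distribution $\mu$ is \emph{strongly Rayleigh} if $g(z)\ne0$ whenever all $z_i$ have positive imaginary part. Such a $g$ is log-concave \cite{BH20}. The class is closed under external fields, subdivision and complementation \cite{BBL09,ALV22}. We need the following concavity properties. The first is a case of a known fact about hyperbolic polynomials \cite{BGLS01}, and both are proved in Section~\ref{sec:defer}.

\begin{lemma}\label{lem:concave}
Let $\mu$ be strongly Rayleigh and suppose that $R_y\not\equiv0$. The functions $z\mapsto1/R_y(z)$ and $w\mapsto R_y(q_1/w_1,\dots,q_n/w_n)$ are concave on $\R^n_{>0}$. In particular $R_y$ is convex and nonincreasing in every coordinate, and $M_{xy}\ge0$.
\end{lemma}

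By continuity, the resulting inequalities extend to boundary points where $G>0$.

\subsection{Adding and removing draws}

Let $\pi_d$ be the law of $S+Y_1+\dots+Y_d$, where $S\sim\mu$ and the $Y_j$ are draws. We call $d$ the \emph{level}. If the copies are listed in uniformly random order, then a list $N$ has probability proportional to $G(N)\prod_{x\in N}q_x$. Given $N$, the copies that form $S$ have law $\mu_N$; this computation is from \cite{AD20}. Hence
\begin{equation}\label{eq:reverse}
\P[Y_d\text{ is the copy }x\mid N]=\frac{1-R_x(N)}d .
\end{equation}
Steps 2 and 3 of Algorithm~1 together form the time reversal of Step 1. So the state $N$ is a reversible Markov chain with stationary law $\pi_{d_0}$, and a state with this law produces an output with law $\mu$.

\subsection{Fisher information}

Fix a law $\rho_{d_0}$ with a positive density with respect to $\pi_{d_0}$. For every $d\ge d_0$, let $\rho_d$ be the law obtained by adding $d-d_0$ draws. We write $h$ for the density $\rho_d/\pi_d$ at all levels, since the size of $N$ determines the level. For $d>d_0$, equation \eqref{eq:reverse} gives
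\begin{equation}\label{eq:h}
h(N)=\frac1d\sum_{x\in N}(1-R_x(N))\,h(N-x).
\end{equation}
For $x\in N$ define
\[
\beta_x(N)=\frac{h(N-x)}{h(N)},\qquad v_x(N)=(1-R_x(N))\bigl(1-\sqrt{\beta_x(N)}\bigr)^2,\qquad V(N)=\sum_{x\in N}v_x(N),
\]
with the convention that $\beta_x=1$ when $R_x=1$.

Under $\rho_d$, the last draw is the copy $x$ with conditional probability $(1-R_x)\beta_x/d$. By exchangeability, the same is true of each of the $d-d_0$ added draws. Therefore
\begin{equation}\label{eq:fresh}
\sum_{x\in N}(1-R_x)\beta_x=\sum_{x\in N}(1-R_x)=d,\qquad (1-R_x)\beta_x\le\frac d{d-d_0}.
\end{equation}
In particular $V\le2d$, and $v_x\le2$ when $d\ge2d_0$.

For $N\sim\pi_{d-1}$ and a draw $Y$, the \emph{Fisher information} at level $d$ is
\[
I_d=\E\bigl(\sqrt{h(N+Y)}-\sqrt{h(N)}\bigr)^2=\frac1d\,\E_{\rho_d}V\le2 .
\]
The second equality follows from \eqref{eq:reverse}.

\begin{lemma}[One round]\label{lem:round}
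Let $h'$ be the density at level $d_0$ after one round of Algorithm~1, and let $I'_d$ be the associated Fisher information. Then $I'_{d_0+1}\le4I_{d_1+1}$.
\end{lemma}
\begin{proof}
Let $Z$ be a sum of $d_1-d_0$ draws. By time reversal, $h'(N)=\E\,h(N+Z)$. For $T$ at level $d_0+1$, put $\tilde h(T)=\E\,h(T+Z)$. The function $\phi(a,b)=(\sqrt a-\sqrt b)^2$ is jointly convex, so for $N\sim\pi_{d_0}$ we have $\E\,\phi(\tilde h(N+Y),h'(N))\le I_{d_1+1}$.

By \eqref{eq:h}, $h'(N+Y)=\E[h'(N)\mid N+Y]$. Using convexity again, $\E\,\phi(\tilde h(N+Y),h'(N+Y))\le I_{d_1+1}$. The triangle inequality in $L^2$ finishes the proof.
\end{proof}

\section{Fisher information contraction}\label{sec:contraction}

The goal of this section is the following decay estimate.

\begin{theorem}\label{thm:decay}
Let $\mu$ be strongly Rayleigh and $d_0\ge10^8K$. Then $I_d\le26\sqrt{d_0/d}\;I_{d_0+1}$ for all $d>d_0$.
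\end{theorem}

We start with an identity that holds for every $\mu$. Fix $d>d_0$. Let $N\sim\pi_{d-1}$, let $X,Y$ be draws, and let $T=N+X+Y$. Define
\begin{equation}\label{eq:H}
\Delta=\left(\sqrt{h(N)}-\sqrt{\frac{h(N+X)h(N+Y)}{h(T)}}\right)^2,\qquad
H_d=\E\frac{\Delta}{\sqrt{\beta_Y(T)}}=\E\frac{\Delta}{\sqrt{\beta_X(T)}}.
\end{equation}
Let $L=\diag(1-R)-\Cov$, computed under $\mu_T$. Thus $L_{yy}=(1-R_y)^2$, and $L_{xy}=M_{xy}$ for distinct copies. The curvature term is
\[
Q(T)=\sum_{x,y\in T}L_{xy}(1-\beta_x)\bigl(1-\sqrt{\beta_y}\bigr).
\]

\begin{lemma}[Bochner-type identity]\label{lem:bochner}
\[
\E\left[\bigl(\sqrt{h(N+Y)}-\sqrt{h(N)}\bigr)^2-\frac{\Delta}{\sqrt{\beta_Y(T)}}\;\middle|\;T\right]=h(T)\left(\frac{V(T)}{d+1}+\frac{Q(T)}{d(d+1)}\right).
\]
Consequently, $I_d=I_{d+1}+H_d+\frac1{d(d+1)}\E_{\rho_{d+1}}Q$.
\end{lemma}
\begin{proof}
All of $R,M,\beta$ are evaluated at $T$. Put $a=h(N+Y)$ and $b=h(N)$. Then $\Delta=(\sqrt b-\sqrt{a\beta_Y})^2$, and expanding the squares shows that the quantity inside the expectation is
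\[
\bigl(1-\sqrt{\beta_Y}\bigr)\bigl(a-b/\sqrt{\beta_Y}\bigr).
\]
Condition on $T$ and on $Y$ being the copy $y$. By \eqref{eq:h}, the mean of $b$ is $h(T-y)=\beta_yh(T)$. Next, $a=\beta_Xh(T)$, and $X$ is the copy $x\ne y$ with probability
\[
\frac{G(T-x-y)}{d\,G(T-y)}=\frac{(1-R_x)(1-R_y)-M_{xy}}{d(1-R_y)} .
\]
Since $\sum_{x\in T}(1-R_x)(1-\beta_x)=0$ by \eqref{eq:fresh}, the mean of $a$ is
\[
h(T)\left(1+\frac{\sum_{x\in T}L_{xy}(1-\beta_x)}{d(1-R_y)}\right).
\]
Substitute these two means, and average over $y$ with the weights $(1-R_y)/(d+1)$.
\end{proof}

The loss in the curvature term is controlled by the Fisher information weighted by the marginals,
\[
B_d=\frac1d\,\E_{\rho_d}\sum_{x\in N}R_x(N)v_x(N)\le I_d .
\]

\begin{lemma}\label{lem:recursion}
If $\mu$ is strongly Rayleigh, then $I_d\ge I_{d+1}+H_d+\frac1d(I_{d+1}-4B_{d+1})$.
\end{lemma}
\begin{proof}
Write $u_x=1-\sqrt{\beta_x}\le1$, so that $1-\beta_x=u_x(2-u_x)$. The diagonal terms of $Q$ sum to at least $\sum_y(1-R_y)v_y$.

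An unordered pair $\{x,y\}$ contributes $M_{xy}u_xu_y(4-u_x-u_y)$. This is nonnegative unless the signs of $u_x$ and $u_y$ differ. If $u_y=a\in(0,1]$ and $u_x=-b<0$, then
\[
u_xu_y(4-u_x-u_y)\ge-4ab-ab^2\ge-3(a^2+b^2).
\]
By \eqref{eq:euler}, $\sum_{x\in T,\,x\ne y}M_{xy}=R_y(1-R_y)$. So the off-diagonal terms sum to at least $-3\sum_yR_yv_y$, and $Q\ge V-4\sum_yR_yv_y$. Now apply Lemma~\ref{lem:bochner}.
\end{proof}

It remains to bound $B_d$. The next theorem does this, and is proved in Section~\ref{sec:large}.

\begin{theorem}[Large marginals]\label{thm:large}
Let $\mu$ be strongly Rayleigh and $d_0\ge1$. There are numbers $\alpha_d\in[0,k]$ such that for all $d\ge2d_0$,
\[
B_d\le6\alpha_d\qquad\text{and}\qquad\frac{\alpha_d^2}{I_d+\alpha_d}\le\frac{16K}d\bigl(I_{d+1}+2\alpha_{d+1}+dH_d\bigr),
\]
where $0/0$ is read as $0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
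Lemma~\ref{lem:recursion} and $B_{d+1}\le I_{d+1}$ give the crude bounds
\begin{equation}\label{eq:crude}
H_d\le I_d,\qquad I_{d+1}\le\frac d{d-3}I_d .
\end{equation}
Hence $I_d\le9I_{d_0+1}$ for $d_0<d\le2d_0$, which proves the theorem in this range.

Now let $d\ge2d_0$ and put $\eta=10^{-3}$. Either $\alpha_d\le\eta I_d$ or $I_d+\alpha_d\le2\alpha_d/\eta$. Since $d\ge64K/\eta^2$, in both cases Theorem~\ref{thm:large} gives
\begin{equation}\label{eq:hardy}
\alpha_d\le\eta\,(I_d+I_{d+1}+\alpha_{d+1}+dH_d).
\end{equation}
By \eqref{eq:crude} we get $\alpha_d\le2\eta dI_d+\eta\alpha_{d+1}$ and $(d+1)I_{d+1}\le2dI_d$. The sequence $\alpha_d$ is bounded, so iterating gives $\alpha_d\le\frac{2\eta}{1-2\eta}dI_d\le dI_d/60$. Therefore the potential
\[
\Phi_d=I_d-30\alpha_d/d
\]
lies between $I_d/2$ and $I_d$.

Multiplying \eqref{eq:hardy} by $30/d$ gives
\[
H_d\ge0.03H_d\ge\frac{30\alpha_d}d-\frac{0.03}d(I_d+I_{d+1}+\alpha_{d+1}).
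\]
Insert this and $B_{d+1}\le6\alpha_{d+1}$ into Lemma~\ref{lem:recursion}. As $24.03/d\le30/(d+1)$, we obtain
\[
\Phi_d+\frac{0.03}dI_d\ge\Phi_{d+1}+\frac{0.97}dI_{d+1}.
\]
Thus $(1+0.06/d)\Phi_d\ge(1+0.97/d)\Phi_{d+1}$, which implies $\Phi_{d+1}\le\sqrt{d/(d+1)}\,\Phi_d$. We conclude that
\[
I_d\le2\sqrt{2d_0/d}\;I_{2d_0}\le26\sqrt{d_0/d}\;I_{d_0+1}.\qedhere
\]
\end{proof}

\section{Control of large marginals}\label{sec:large}

We now prove Theorem~\ref{thm:large}. Throughout this section $\mu$ is strongly Rayleigh. Define the matrix
\[
\omega_{yx}=q_xM_{xy}(q)\ge0 .
\]
Its row sums are $R_y(q)\le1$. This is the only place where the proof of Theorem~\ref{thm:decay} uses the overestimate condition.

Adding a copy of $x$ lowers $R_y$ by $M_{xy}/(1+R_x)$. Our first lemma says that a draw lowers $R_y$ substantially, unless the neighbors of $y$ under $\omega$ have much larger values of $R$.

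\begin{lemma}\label{lem:heal}
For $z\ge0$ with $G(z)>0$,
\[
\sum_x\frac{q_xM_{xy}(z)}{1+R_x(z)}\ge\frac{R_y(z)^2}{1+\sum_x\omega_{yx}R_x(z)} .
\]
\end{lemma}
\begin{proof}
We may assume that $R_y(z)>0$. Put $z'_x=q_x/(1+R_x(z))$. Both functions in Lemma~\ref{lem:concave} are concave and homogeneous of degree one, so they lie below their tangent planes, and these planes pass through the origin. Taking tangents at $z$ and at $w=\one$ respectively gives
\[
\frac1{R_y(z')}\le\frac{\sum_xz'_xM_{xy}(z)}{R_y(z)^2},\qquad R_y(z')\le\sum_x\omega_{yx}(1+R_x(z)).
\]
Combine the two inequalities and use $\sum_x\omega_{yx}\le1$.
\end{proof}

To handle the neighbors, we spread every multiset $J$ along $\omega$. Viewing $J$ as a row vector, let
\[
\zeta_J=J\sum_{j\ge0}2^{-j}\omega^j,\qquad\text{so that}\qquad \zeta_J\ge J,\quad|\zeta_J|\le2|J|,\quad\zeta_J\,\omega\le2\zeta_J .
\]
For a multiset $N$ with $G(N)>0$ and a vector $\zeta\ge0$, define
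\begin{align*}
m(N,\zeta)&=\sum_y\zeta_yR_y(N+\zeta)=\sum_{x\in N}\bigl(R_x(N)-R_x(N+\zeta)\bigr),\\
F(N,x,\zeta)&=1-\frac{1+R_x(N+\zeta)}{1+R_x(N)} .
\end{align*}
The two expressions for $m$ agree by \eqref{eq:euler}. The quantity $m\in[0,k]$ is the total marginal that $\zeta$ takes away from $N$ when it is added. The quantity $F\in[0,1]$ measures how strongly $\zeta$ competes with a new copy of $x$.

Since each $R_x$ is nonincreasing, both $m$ and $F$ are nondecreasing in $\zeta$. The first expression for $m$ also shows that $m$ is subadditive in $\zeta$.

\begin{lemma}[Additions and deletions]\label{lem:flux}
For all multisets $N,T,J$ with $G(N),G(T)>0$ and all $\zeta\ge0$,
\begin{align}
\sum_xq_xF(N,x,\zeta_J)&\ge\frac{m(N,\zeta_J)^2}{4(|J|+m(N,\zeta_J))},\label{eq:add}\\
\sum_{x\in T:\,R_x(T)<1}(1-R_x(T))\,F(T-x,x,\zeta)&\le m(T,\zeta).\label{eq:del}
\end{align}
\end{lemma}
\begin{proof}
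For \eqref{eq:add}, write $\zeta=\zeta_J$, $z=N+\zeta$, $m=m(N,\zeta)$ and $\Sigma_x=\sum_y\zeta_yM_{xy}(z)$. Convexity gives $R_x(N)\ge R_x(z)+\Sigma_x$, and \eqref{eq:euler} gives $\Sigma_x\le R_x(z)$. So
\[
F(N,x,\zeta)\ge\frac{\Sigma_x}{1+R_x(z)+\Sigma_x}\ge\frac{\Sigma_x}{2(1+R_x(z))}.
\]
Now use Lemma~\ref{lem:heal}, then Cauchy--Schwarz, and then $\zeta\omega\le2\zeta$:
\[
\sum_xq_xF(N,x,\zeta)\ge\frac12\sum_y\frac{\zeta_yR_y(z)^2}{1+\sum_x\omega_{yx}R_x(z)}\ge\frac{m^2}{2(|\zeta|+2m)}\ge\frac{m^2}{4(|J|+m)} .
\]

For \eqref{eq:del}, note that $1+R_x(z-x)=1/(1-R_x(z))$ by \eqref{eq:euler}. Hence
\[
F(T-x,x,\zeta)=\frac{R_x(T)-R_x(T+\zeta)}{1-R_x(T+\zeta)}\le\frac{R_x(T)-R_x(T+\zeta)}{1-R_x(T)} .
\]
Multiply by $1-R_x(T)$ and sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $N\sim\rho_d$. Give each copy $y\in N$ an independent Poisson number of marks with mean $v_y(N)$, and let $J$ be the multiset of marks. Then $\E|J|=dI_d$. Define
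\[
\alpha_d=\frac1d\,\E\,m(N,\zeta_J).
\]

Let $J_0\le N$ consist of the copies with at least one mark. By monotonicity and homogeneity,
\[
m(N,\zeta_J)\ge m(N,J_0)\ge\sum_{y\in J_0}R_y(2N)=\frac12\sum_{y\in J_0}R_y(N).
\]
Since $d\ge2d_0$ we have $v_y\le2$, so $y$ is marked with probability $1-e^{-v_y}\ge v_y/3$. This proves that $B_d\le6\alpha_d$.

For the second inequality, let $X$ be a draw and let $T=N+X\sim\rho_{d+1}$. We estimate $\E\,F(N,X,\zeta_J)$ in two ways. The function $(j,m)\mapsto m^2/(j+m)$ is convex, so \eqref{eq:add} and Jensen's inequality give
\begin{equation}\label{eq:fluxlower}
\E\,F(N,X,\zeta_J)\ge\frac d{4K}\cdot\frac{\alpha_d^2}{I_d+\alpha_d}.
\end{equation}

For the upper bound, give each copy $y\in T$ an independent Poisson number of marks with mean $2v_y(T)$, and call the resulting multiset $J'$. Given $N$ and $X$, couple the marks on each copy monotonically. Then $J\le J'$ fails with probability at most $\sum_{y\in N}(v_y(N)-2v_y(T))_+$. Let $A$ be the event that $\beta_X(T)\le4$. Since $F$ is monotone in $\zeta$ and at most $1$,
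\[
F(N,X,\zeta_J)\le\one_{A^c}+\one_AF(N,X,\zeta_{J'})+\one_A\one_{J\not\le J'} .
\]
We bound the three expectations in turn. Recall that given $T$, the draw $X$ is the copy $x$ with probability $(1-R_x(T))\beta_x(T)/(d+1)$.

\emph{First term.} If $\beta>4$ then $\beta\le4(1-\sqrt\beta)^2$. Hence $\P[A^c]\le4I_{d+1}$.

\emph{Second term.} The conditional law of $J'$ depends on $T$ alone, so \eqref{eq:del} gives
\[
\E\,\one_AF(N,X,\zeta_{J'})\le\frac4{d+1}\E\,m(T,\zeta_{J'})\le8\alpha_{d+1}.
\]
The last step uses subadditivity: given $T$, the multiset $J'$ is distributed as a sum of two multisets of marks with means $v_y(T)$.

\emph{Third term.} We have $1-R_y(N)\le1-R_y(T)$. Together with $(a+b)^2\le2a^2+2b^2$, this gives
\[
(v_y(N)-2v_y(T))_+\le2(1-R_y(N))\bigl(\sqrt{\beta_y(N)}-\sqrt{\beta_y(T)}\bigr)^2 .
\]
Sum over $y\in N$, multiply by $\one_A$ and take expectations. By \eqref{eq:reverse} we can write the result in terms of $N^-\sim\pi_{d-1}$ and draws $X,Y$, with $N=N^-+Y$. It equals
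\[
2d\;\E\Bigl[\one_A\,h(N)\bigl(\sqrt{\beta_Y(N)}-\sqrt{\beta_Y(T)}\bigr)^2\Bigr]=2d\;\E[\one_A\Delta],
\]
where $\Delta$ is the quantity in \eqref{eq:H} for $N^-,X,Y$. Finally $\one_A\le2/\sqrt{\beta_X(T)}$, so the third term is at most $4dH_d$.

Altogether, $\E\,F(N,X,\zeta_J)\le4(I_{d+1}+2\alpha_{d+1}+dH_d)$. Comparing with \eqref{eq:fluxlower} proves the theorem.
\end{proof}

\section{Concentration of marginals}\label{sec:conc}

In this section we assume only that $g$ is log-concave. The entries of $M$ may now have either sign.

\begin{theorem}\label{thm:conc}
If $d\ge300K$, then $\P_{N\sim\pi_d}[\max_yR_y(N)>3K/d]\le ne^{-d/(16K)}$.
\end{theorem}
\begin{proof}
We first claim that for every $N$ with $G(N)>0$ and every $y\in[n]$,
\begin{equation}\label{eq:l2}
|M_{xy}|\le R_xR_y,\qquad\sum_{x\in N}\frac{M_{xy}^2}{R_x}\le R_y^2,
\end{equation}
where terms with $R_x=0$ are omitted. The first bound follows from $M\succeq0$ and $M_{yy}=R_y^2$. For the second, let $\Sigma$ be the sum and put $c_x=M_{xy}/R_x$. On the copies of $N$ we have $M\preceq\diag(R)$ by \eqref{eq:cov}. Cauchy--Schwarz for the form $M$ now gives
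\[
\Sigma=\sum_{x\in N}c_xM_{xy}\le\sqrt{c^{\top}Mc}\;R_y\le\sqrt\Sigma\,R_y .
\]

Let $N_j=S+Y_1+\dots+Y_j\sim\pi_j$, and put $U_j^y=(j+1)R_y(N_j)$. As $j\to\infty$, we have $N_j/j\to q/K$ almost surely, and so $U_j^y\to KR_y(q)\le K$. Run the process backward from a large level $D$ to level $d$. It is a Markov chain with transitions \eqref{eq:reverse}. Stop it as soon as some $U_j^y$ exceeds $3K$.

Before the stop, all $R_x$ are at most $3K/j\le1/100$. If $R_y=0$, it stays zero. Otherwise deleting the copy $x$ multiplies $R_y$ by $1+\xi$, where
\[
\xi=\frac{M_{xy}}{R_y(1-R_x)} .
\]
By \eqref{eq:euler}, \eqref{eq:reverse} and \eqref{eq:l2}, conditionally on $N_j$ we have
\[
\E\xi=1/j,\qquad|\xi|\le4K/j,\qquad\E\xi^2\le4K/j^2 .
\]
Take $a=d/(8K)$, so that $|a\xi|\le1$. Using $(1+\xi)^a\le e^{a\xi}\le1+a\xi+a^2\xi^2$, we get
\[
\E\bigl[(U_{j-1}^y/U_j^y)^a\mid N_j\bigr]\le\exp\Bigl(-\frac a{j+1}+\frac aj+\frac{4a^2K}{j^2}\Bigr)\le\exp\Bigl(\frac{a+4a^2K}{j^2}\Bigr).
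\]
The product of these bounds over $j>d$ is at most $e^{a/d+a/2}$. Apply Markov's inequality to the stopped process and let $D\to\infty$. The probability that a given $y$ causes the stop is at most $3^{-a}e^{a/d+a/2}\le e^{-a/2}$. A union bound over $y$ completes the proof.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

The arguments below assume that the initial density $h$ is positive. For a general density, apply them to $(1-\gamma)h+\gamma$ and let $\gamma\to0$. We write $\rho^{(s)}$ for the law of the state after $s$ rounds, and $I^{(s)}$ for its Fisher information $I_{d_0+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=(d_0/d_1)^{1/4}$. For large $C$, Theorem~\ref{thm:decay} and Lemma~\ref{lem:round} give
\[
I^{(s+1)}\le104\sqrt{d_0/d_1}\;I^{(s)}\le\theta I^{(s)} .
\]
Hence $I^{(s)}\le2\theta^s$.

Let $h$ and $h'$ be the densities of $\rho^{(s)}$ and $\rho^{(s+1)}$. Let $N_{d_0}\sim\pi_{d_0}$, and obtain $N_d$ from it by adding draws. Then $h'(N_{d_0})=\E[h(N_{d_1})\mid N_{d_0}]$. By Cauchy--Schwarz, $\E|h(N_d)-h(N_{d-1})|\le2\sqrt{I_d}$. Telescoping and using Theorem~\ref{thm:decay}, we get
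\[
\dTV(\rho^{(s+1)},\rho^{(s)})\le\sum_{d=d_0+1}^{d_1}\sqrt{I_d}\le d_1\sqrt{52}\;\theta^{s/2}.
\]
Because $d_1-d_0\ge k+d_0$, every state can be reached from every other state in one round. So $\rho^{(s)}\to\pi_{d_0}$, and summing the geometric series gives $\dTV(\rho^{(s)},\pi_{d_0})\le15d_1\theta^{s/2}$. The same bound holds for the distance from the law of $S_{s+1}$ to $\mu$. The last claim of the theorem follows by taking $d_1=t-k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $S\sim\mu$, and let $N_d$ be $S$ together with $d$ draws. For a function $f$ with mean zero, put $\sigma_d=\Var(\E[f(S)\mid N_d])$. This sequence is nonincreasing. The Dirichlet form at $f$ of the walk with parameters $(0,d)$ is $\sigma_0-\sigma_d$.

Take $d_0,d_1=O(K)$ as in Theorem~\ref{thm:main}, with $\sqrt\theta\le1/2$. The proof above shows that the second eigenvalue of that reversible chain is at most $1/2$. Hence $\sigma_{d_1}\le\sigma_{d_0}/2\le\sigma_0/2$, which proves the first claim.

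For the second claim, apply Lemma~\ref{lem:bochner} from level $0$ with $h=1+\gamma f$, and let $\gamma\to0$. Then
\[
I_d=\tfrac{\gamma^2}4(\sigma_{d-1}-\sigma_d)+o(\gamma^2),\qquad Q=\tfrac{\gamma^2}2e^\top Le+o(\gamma^2),
\]
where $e=\lim_{\gamma\to0}(1-\beta)/\gamma$. The matrix $-L$ is the Hessian at $\one$ of the logarithm of the generating polynomial of the complement of a sample from $\mu_T$. That distribution is strongly Rayleigh, so $L\succeq0$. Therefore $\sigma_{d-1}-\sigma_d$ is nonincreasing in $d$, and
\[
\sigma_0-\sigma_1\ge\frac{\sigma_0-\sigma_{d_1}}{d_1}\ge\frac{\sigma_0}{2d_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Call a multiset \emph{bad} if some $R_y$ exceeds $1/100$, and \emph{good} otherwise. By Theorem~\ref{thm:conc},
\[
\pi_d(\text{bad})\le\delta:=ne^{-d_0/(16K)}\qquad\text{for all }d\ge d_0 .
\]
We condition on $S_0$, so that all densities depend on $S_0$. The unconditioned walk is stationary, so $\E_{S_0}h(N)=1$ for every $N$ in the support, at every level and in every round.

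\emph{Contraction.} Let $T$ be good and at level $d+1$. Put $r=(d+1)/(d+1-d_0)$ and $u=1-\sqrt\beta$. By \eqref{eq:fresh}, $\beta_x\le r/0.99$ for all $x\in T$. By \eqref{eq:cov} and $M\succeq0$, we have $0\preceq\Cov\preceq\frac1{100}\mathrm{Id}$. So
\[
Q(T)=\sum_{y\in T}(1-R_y)(1-\beta_y)u_y-(1-\beta)^\top\Cov\,u\ge V-\frac{\|1-\beta\|_2\|u\|_2}{100}\ge\Bigl(1-\frac{\sqrt r}{40}\Bigr)V .
\]
Integrate the identity of Lemma~\ref{lem:bochner} over good $T$ only, and use $V\le2(d+1)$ for bad $T$. This gives
\[
I_{d+1}\le c_dI_d+2\rho_{d+1}(\text{bad}),\qquad c_d=\Bigl(1+\frac{1-\sqrt r/40}d\Bigr)^{-1}.
\]
The sum of $\sqrt r/(40d)$ over $d_0<d<2d_0$ is less than $0.08$, so any product of factors $c_d$ from this range is at most $2$. For $d\ge2d_0$ we have $r\le2$, and so $c_d\le\sqrt{d/(d+1)}$. Since $2\sqrt{2d_0/d_1}=1/8$, Lemma~\ref{lem:round} and averaging over $S_0$ give
\[
\E_{S_0}I^{(s+1)}\le\tfrac12\E_{S_0}I^{(s)}+16d_1\delta .
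\]
Hence $\E_{S_0}I^{(s)}\le2^{1-s}+32d_1\delta$.

\emph{Total variation.} Let $d=d_0+1$, let $h$ be the density after $s$ rounds, and set $h=0$ off the support. Write $N=S+Y_1+\dots+Y_d$. Apply the Efron--Stein inequality to the independent variables $S,Y_1,\dots,Y_d$, and apply \eqref{eq:downup} to $S$. Each conditional variance is at most the mean squared deviation from $\sqrt{h(N-x)}$, where $x$ is the resampled copy. Therefore
\[
\Var_{\pi_d}(\sqrt h)\le\E_{\pi_d}\sum_{x\in N}\bigl(\sqrt{h(N)}-\sqrt{h(N-x)}\bigr)^2 .
\]
Good multisets contribute at most $2dI^{(s)}$, because $1-R_x\ge1/2$ for them. For bad multisets, bound each term by $h(N)+h(N-x)$. Their contribution is then at most $2(k+d)\delta$ after averaging over $S_0$.

Since $\dTV(\rho_d,\pi_d)^2\le2\Var_{\pi_d}(\sqrt h)$, we obtain
\[
\E_{S_0}\dTV(\law(S_{s+1}\mid S_0),\mu)^2\le O\bigl(d_02^{-s}+d_0^2\delta\bigr).
\]
Recall that $K\le n$. For large $C$, the right side is at most $\epsilon^2$ whenever $s+1\ge C\log(n/\epsilon)$.
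\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Give the elements of $S_0=[k]$ the colors $1,\dots,k$. Color all other elements independently and uniformly with these $k$ colors. Let $\mu$ be uniform on the sets with one element of each color. Its generating polynomial is a product of nonnegative linear forms, so $\mu$ is strongly Rayleigh.

By a Chernoff bound, with probability at least $1-\epsilon$ every color occurs at least $n/(2k)$ times. In that case $q_i=2k/n$ are valid overestimates, and a sample from $\mu$ avoids $S_0$ with probability at least $1-2k^2/n\ge1-\epsilon$. So with probability at least $1-3\epsilon$, the algorithm outputs elements of all $k$ colors from outside $S_0$.

The answer to a call depends only on the colors of the queried elements. The algorithm queries or outputs at most $\ell=st+k$ elements outside $S_0$, and their colors are independent and uniform even when they are chosen adaptively. Let $Z$ count the colors missed by $\ell$ independent uniform colors. Then $\P[Z>0]\le3\epsilon$.

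The indicators of the missed colors are pairwise negatively correlated, so $\P[Z>0]\ge\E Z/(1+\E Z)$ by the second moment method. Therefore
\[
6\epsilon\ge\E Z=k(1-1/k)^\ell\ge k4^{-\ell/k},
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $k=2r$, and take disjoint sets $A,B$ with $|A|=r$ and $|B|=2r$. On the $k$-subsets of $A\cup B$, define
\[
\mu(S)\propto\binom r{|S\cap A|}^{-1}.
\]
Let $q_i=1$ for all $i$, so that $K=3r$. One can make $n$ arbitrarily large by splitting each element into equally weighted copies. This preserves log-concavity and $K$, and the new walk projects to the old one.

The generating polynomial is proportional to the polarization of $\sum_{j\le r}\binom{2r}ja^jb^{2r-j}$, with $r$ variables for $a$ and $2r$ variables for $b$. We use three facts from \cite{BH20}: a bivariate form whose coefficients are ultra log-concave with no internal zeros is Lorentzian; polarization preserves the Lorentzian property; and Lorentzian polynomials are log-concave. Together they show that $g$ is log-concave.

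Let $f(S)=|A\setminus S|$. Then $\P[f=i]\propto\binom{2r}{r-i}$ for $0\le i\le r$. Hence $\E f=O(\sqrt k)$, and every value of $f$ has probability $O(1/\sqrt k)$.

Let $N$ be $S\sim\mu$ together with $d_1$ draws, and let $Z(N)$ count the elements of $A$ that are absent from $N$. Each element of $A\setminus S$ is absent with probability $p=(1-1/K)^{d_1}=\Omega(k^{-1/4})$. These events are pairwise negatively correlated, so
\[
\E\bigl(Z(N)/p-f(S)\bigr)^2\le\E f/p=O(k^{3/4}).
\]

Now consider the multiset $N$ used in Step 2 of round $s$ of the stationary walk. Both $(S_{s-1},N)$ and $(S_s,N)$ have the joint law just considered. Thus $\|f(S_s)-f(S_{s-1})\|_2=O(k^{3/8})$. For $s=o(k^{1/8})$ it follows that $f(S_s)-f(S_0)=o(\sqrt k)$ in probability. For two independent samples, the values of $f$ are this close with probability $o(1)$.
\end{proof}

\section{Deferred proofs}\label{sec:defer}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
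Suppose that all coordinates of $z$ lie in the open upper half-plane. As a function of $z_y$, the polynomial $G$ is affine and has no root there. So $R_y(z)$ is either zero or equal to $1/(z_y-c)$ with $\operatorname{Im}c\le0$. In both cases $\operatorname{Im}R_y(z)\le0$.

Let $\Theta$ be either of the two functions in the lemma. It follows that $\Theta$ has nonnegative imaginary part on the product of upper half-planes, wherever it is defined. For the second function this uses complex conjugation, since $w\mapsto1/w$ exchanges the two half-planes.

Fix $a,b\in\R^n_{>0}$. The real rational function $t\mapsto\Theta(a+tb)$ has nonnegative imaginary part on the upper half-plane and no pole in $[0,\infty)$. By the Nevanlinna representation, it has the form
\[
c_0+c_1t-\sum_i\frac{\gamma_i}{t-t_i},\qquad\gamma_i\ge0,\quad t_i<0 .
\]
So it is concave on $[0,\infty)$. By homogeneity,
\[
\Theta((1-\lambda)a+\lambda b)=(1-\lambda)\,\Theta\Bigl(a+\frac\lambda{1-\lambda}b\Bigr),
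\]
and this is concave in $\lambda$. Hence $\Theta$ is concave.

Finally, a positive concave function on the orthant is nondecreasing in each coordinate, and its reciprocal is convex. Applying this to $1/R_y$ gives the remaining claims.
\end{proof}

\end{document}
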